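\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{\textbf{Exponential Stability and Finite-Time Blow-up for the Inhomogeneous Navier-Stokes-Vlasov System in Vacuum}}
\author{Claude}
\date{Autonomous unpublished manuscript}
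\maketitle

\begin{abstract}
We study the Cauchy problem for the inhomogeneous incompressible Navier-Stokes-Vlasov system in $\R^3\times\R^3$ with vacuum. Li, Shou and Zhang proved that strong solutions of small energy are global and decay exponentially. We obtain this for all positive viscosity and drag coefficients, under one scale-invariant smallness condition with an absolute constant. Uniqueness holds with no derivative on the fluid density or on the distribution function. We then show that smallness cannot be removed: for all values of the coefficients, there are data of any prescribed finite regularity whose solution blows up in finite time, with no external force. This second result starts from the recent blow-up theorem for the forced Navier-Stokes equations, and reproduces the force exactly by the drag of a family of particle beams.
\end{abstract}

\section{Introduction}

In sprays and aerosols, a cloud of small particles exchanges momentum with a surrounding fluid through friction. If the fluid is viscous and incompressible with variable density, a standard model is the inhomogeneous Navier-Stokes-Vlasov system
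\begin{equation}\label{NSV}
\left\{\begin{aligned}
&\rho_t+\dv_x(\rho u)=0,\\
&(\rho u)_t+\dv_x(\rho u\otimes u)+\nabla_xP=\mu\Delta_xu-\int_{\R^3}\kappa(u-v)f\dd v,\\
&\dv_xu=0,\\
&f_t+v\cdot\nabla_xf+\dv_v(\kappa(u-v)f)=0.
\end{aligned}\right.
\end{equation}
The fluid has density $\rho(t,x)\ge0$, velocity $u(t,x)$, pressure $P(t,x)$ and viscosity $\mu>0$. The particles have distribution function $f(t,x,v)\geq0$ and drag coefficient $\kappa>0$. We prescribe
\begin{equation}\label{inda}
(\rho,\rho u,f)|_{t=0}=(\rho_0,\rho_0u_0,f_0),\qquad (x,v)\in\R^3\times\R^3.
\end{equation}

For constant density, global weak solutions were constructed by Boudin et al.\ \cite{BDGM}. Their concentration in velocity was proved for small data by Han-Kwan, Moussa and Moyano \cite{HMM} on the torus and by Han-Kwan \cite{HK} in the whole space. Danchin \cite{Dan} obtained a Fujita-Kato theorem, and Danchin and Shou \cite{DS} treated large data in two dimensions. Multiphase and monokinetic formulations are studied in \cite{BEH,Dan2,Lem}. For variable density we refer to \cite{CK,WY}. Finite-time breakdown is known when the fluid is compressible \cite{Choi}.

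The closest work is that of Li, Shou and Zhang \cite{LSZ}, who observed that $\rho_0\in L^{3/2}$ leads to exponential decay for \eqref{NSV}. Their main theorem gives a unique global strong solution if $\kappa\ge1$, $\rho_0\in L^{3/2}\cap L^\infty\cap H^1$, $\nabla u_0\in L^2$, $f_0\in L^1\cap L^\infty\cap W^{1,3/2}$ has compact support in $v$, and the initial energy satisfies
\begin{equation}\label{old}
E_0\le\min\{\mu^{10/7},\mu^{13}\}\kappa^{-16}\varepsilon,
\end{equation}
where $\varepsilon$ depends on several norms of the data. Without the Sobolev regularity of $\rho_0$ and $f_0$, they obtain existence and decay but not uniqueness.

Our aim is to find which of these hypotheses are needed. We remove the restriction on $\kappa$ and the regularity and support conditions, and we replace \eqref{old} by a weaker, scale-invariant condition. We then prove that the theorem is false without smallness.

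\medskip
\noindent\textbf{Notations.} We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\R^3)$, $\jp x=(1+|x|^2)^{1/2}$, $B_r=\{|x|<r\}$ and $\dot u=u_t+u\cdot\nabla u$. Let $D^1=\{u\in L^6:\nabla u\in L^2\}$, let $D^1_{0,\sigma}$ be its divergence-free subspace, and let $C_S$ be the constant in $\|u\|_6^2\le C_S\|\nabla u\|_2^2$. The energy, the dissipation and the moments of $f$ are
\begin{gather*}
E=\frac12\int\rho|u|^2\dd x+\frac12\iint|v|^2f\dd v\dd x,\qquad
D=\mu\|\nabla u\|_2^2+\kappa\iint|u-v|^2f\dd v\dd x,\\
(n_f,j_f,e_f)=\int\big(1,v,\tfrac12|v|^2\big)f\dd v.
\end{gather*}
We consider data such that
\begin{equation}\label{data}
0\le\rho_0\in L^{3/2}\cap L^\infty,\qquad u_0\in D^1_{0,\sigma},\qquad
0\le(1+|v|^2)f_0\in L^1_{x,v}\cap L^1_v(L^\infty_x).
\end{equation}
Their energy and dissipation are denoted by $E_0$ and $D_0$, and we put
\[
\bar n=\|f_0\|_{L^1_v(L^\infty_x)},\qquad \bar e=\||v|^2f_0\|_{L^1_v(L^\infty_x)},\qquad \varrho=\|\rho_0\|_\infty+\bar n.
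\]
We exclude the trivial case $\varrho=0$.

\begin{definition}\label{def}
A strong solution on $[0,T]$ is a distributional solution of \eqref{NSV}--\eqref{inda} such that $\rho$ and $f$ are transported along the characteristics and
\[
\left\{\begin{aligned}
&u\in L^\infty(0,T;D^1_{0,\sigma}),\quad \nabla u\in L^1(0,T;L^\infty),\quad \sqrt t\,\nabla^2u\in L^\infty(0,T;L^2),\\
&\nabla^2u,\ \sqrt\rho\,\dot u\in L^2(0,T;L^2),\quad \sqrt t\,\dot u\in L^2(0,T;D^1),\quad n_f+e_f\in L^\infty(0,T;L^\infty).
\end{aligned}\right.
\]
\end{definition}

Our first result gives global existence, uniqueness and exponential stability.

\begin{theorem}\label{main1}
Let $\mu,\kappa>0$ and assume \eqref{data}. There is at most one strong solution on any interval $[0,T]$. Moreover, there is an absolute constant $\varepsilon_0>0$ such that, if
\begin{equation}\label{small}
\varrho^3E_0\Big(\frac{D_0}{\mu^5}+\frac{\bar eE_0}{\mu^6}\Big)\le\varepsilon_0,
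\end{equation}
then a global strong solution exists. It satisfies
\begin{equation}\label{res1}
\int_0^\infty\|\nabla u\|_\infty\dd t\le\frac1{10},\qquad n_f\le2\bar n,\qquad E(t)\le E_0e^{-2\lambda t},
\end{equation}
where
\[
\frac1\lambda=\frac1\kappa+\frac{C_S}\mu\Big(\|\rho_0\|_{3/2}+(2\bar n)^{1/3}\|f_0\|_{L^1_{x,v}}^{2/3}\Big).
\]
Furthermore, there are $n^*\in L^1\cap L^\infty$ and $C>0$ such that, for a.e.\ $t\ge1$,
\begin{equation}\label{res2}
D^{1/2}+\|(\nabla u,P)\|_{H^1}+\|j_f\|_\infty+\|e_f\|_\infty^{1/2}+W_2(f,n^*\otimes\delta_{v=0})\le Ce^{-\lambda t},
\end{equation}
where $W_2$ is the Wasserstein distance. If $f_0$ is supported in $|v|\le R_0$, then $f(t)$ is supported in $|v|\le R_0e^{-\kappa t}+Ce^{-\lambda t}$.
\end{theorem}

\begin{remark}\rm
We compare this with \cite{LSZ}.
\begin{itemize}
\item Let $M_0=\|\nabla u_0\|_2^2+\iint|u_0-v|^2f_0$, so that $D_0\le(\mu+\kappa)M_0$. Then \eqref{small} holds as soon as $E_0\le\varepsilon(M_0,\varrho,\bar e)\min\{\mu^3,\mu^4,\mu^5/\kappa\}$, which is weaker than \eqref{old}. The flows are bi-Lipschitz, so $\rho_0\in H^1$ and $f_0\in W^{1,3/2}$ are propagated if they are assumed.
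\item The rate $\lambda$ tends to $\kappa$ as $\mu\to\infty$, and no general rate can exceed $\kappa$. Indeed, if $u_0=0$ and $f_0$ is invariant under simultaneous rotations of $x$ and $v$, the drag is a gradient, $u\equiv0$ and $E=E_0e^{-2\kappa t}$.
\end{itemize}
\end{remark}

Our second result shows that \eqref{small} cannot be dropped.

\begin{theorem}\label{main2}
Let $\mu,\kappa,T>0$ and let $q\ge6$ be an integer. There are data satisfying \eqref{data} and
\begin{equation}\label{data2}
\rho_0\in C_c^\infty,\qquad\nabla u_0\in H^q,\qquad \jp v^q\partial_{x,v}^\alpha f_0\in L^1_{x,v}\cap L^\infty_{x,v}\quad(|\alpha|\le q),
\end{equation}
for which \eqref{NSV}--\eqref{inda} has a strong solution on $[0,T']$ for every $T'<T$, and
\[
\limsup_{t\uparrow T}\|u(t)\|_{L^\infty(\{\rho(t)>0\})}=\infty .
\]
In particular, these data have no global strong solution. One can also make $E_0+D_0$ arbitrarily small.
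\end{theorem}

\begin{remark}\rm
The scope of Theorem \ref{main2} is as follows.
\begin{itemize}
\item It rests on the blow-up solution of the \emph{forced} Navier-Stokes equations constructed by OpenAI \cite{OAI} and presented in detail by Lei and Ren \cite{LR1,LR2}. The properties we take from these recent preprints are stated in Theorem \ref{forced}, and we do not reprove them. The singularity is theirs; our contribution is to eliminate the external force. Theorem \ref{main1} does not use this input. We know of no earlier blow-up result for \eqref{NSV}.
\item The function $f_0$ decays in $v$ at any prescribed polynomial rate, but is not compactly supported. Thus, apart from smallness, the data satisfy the hypotheses of \cite[Theorem 1.1]{LSZ} in the relaxed form of \cite[Remark 1.1]{LSZ}. We do not treat compact velocity support or constant density. We also leave open the decay of weak solutions with large data.
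\end{itemize}
\end{remark}

For $f=0$, exponential decay in vacuum is due to He, Li and L\"u \cite{HLL}. Uniqueness with merely bounded density is studied in \cite{CSV,DM,HSWZ}.

Let us describe the proofs. For Theorem \ref{main1}, we use the Lipschitz bootstrap of \cite{HMM} and the three levels of energy functionals of \cite{LSZ}, with two changes. First, in the spirit of \cite{BEH,Lem}, we freeze the initial velocity of the particles and change variables in $x$. This needs $\int\|\nabla u\|_\infty\dd t$ to be small, rather than $\kappa\int\|\nabla u\|_\infty\dd t$. Second, we work with the particle acceleration $A$, which relaxes to that of the fluid:
\begin{equation}\label{acc}
A'=\kappa(\dot u-A)-A\cdot\nabla u.
\end{equation}
All constants are then independent of $\kappa$. Uniqueness is proved by comparing flows with a maximal function, as in \cite{HMMM}.

For Theorem \ref{main2}, we prescribe the singular velocity and look for particles whose drag is the required force, much as one constructs BGK waves \cite{BGK}. Radon inversion writes a divergence-free force as a superposition of straight pipes, which recall the Mikado flows of \cite{DSz}. Each pipe is produced approximately by two fast opposite beams, whose speed increases with the frequency to be produced. The beams must avoid the singular point, because the drag contains the term $n_fu$. This imposes finitely many linear conditions at each time, and we meet them with the inertia of a few heavy drops of fluid. In the surrounding vacuum the momentum equation is the steady Stokes system, which absorbs the remaining drag. A fixed point removes all the errors.

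Section \ref{sec2} gives the conditional decay of the energy, and Section \ref{sec3} the uniform estimates. The beams are constructed in Section \ref{sec4}. Both theorems are proved in Section \ref{sec5}. The Appendix contains the facts on the forced equations.

\section{Conditional large-time behavior}\label{sec2}

We begin with a sharper form of \cite[Proposition 2.1]{LSZ}.

\begin{proposition}\label{prop1}
If a strong solution satisfies $\|n_f\|_{3/2}\le C_*$ on $[0,T]$, then $E(t)\le E_0e^{-2\lambda t}$ on $[0,T]$, with $\lambda^{-1}=\kappa^{-1}+\mu^{-1}C_S(\|\rho_0\|_{3/2}+C_*)$.
\end{proposition}

\begin{proof}
Testing the momentum equation with $u$ and the Vlasov equation with $|v|^2/2$ gives $E'+D=0$. The norm $\|\rho\|_{3/2}$ is conserved. By the H\"older, Sobolev and Cauchy-Schwarz inequalities,
\[
2E\le C_S\|\rho_0\|_{3/2}\|\nabla u\|_2^2+\Big(\sqrt{C_SC_*}\|\nabla u\|_2+\|\sqrt f(u-v)\|_{L^2_{x,v}}\Big)^2\le\lambda^{-1}D.
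\]
Hence $E'+2\lambda E\le0$.
\end{proof}

\section{Uniform a-priori estimates}\label{sec3}

Divide $\rho,f,P,\mu$ by $\varrho$, and then dilate $x$ and $v$ by the factor $\sqrt{\mu/\varrho}$. This reduces Theorem \ref{main1} to $\mu=\varrho=1$, and it changes neither $\kappa$ nor the left side of \eqref{small}. In this section $\mu=1$, and the constants in $\lesssim$ are absolute.

\subsection{The bootstrap}

Let $\mathcal H_k$ be the space of divergence-free $L^2$ fields with Fourier support in $[-k,k]^3$. The orthogonal projector $\mathbb P_k$ onto $\mathcal H_k$ is bounded on $L^p$, $1<p<\infty$, uniformly in $k$. We keep the equations for $\rho$ and $f$, and replace the momentum equation by
\begin{equation}\label{app}
\mathbb P_k(\rho\dot u+\Phi)=\Delta u,\qquad u(t)\in\mathcal H_k,\qquad\Phi=\kappa\int(u-v)f\dd v.
\end{equation}
We take $u_0\in\mathcal H_k$, $0\le f_0\in C_c^\infty$ and $\rho_0\in C_b^\infty$ with $\inf\rho_0>0$, such that
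\[
\varrho\le2,\qquad E_0D_0+\bar eE_0^2\le2\varepsilon_0\le1.
\]
The operator $\mathbb P_k\rho$ is coercive on $\mathcal H_k$. So \eqref{app} expresses $u_t(t)$ as a locally Lipschitz function of $u\in C([0,t];\mathcal H_k)$. Picard iteration gives a solution $u\in C^2_t(\mathcal H_k)$, which is global because $E'+D=0$.

\begin{proposition}\label{prop2}
If $\varepsilon_0$ is small enough and
\begin{equation}\label{boot}
\int_0^T\big(\|\nabla u\|_\infty+D^2\big)\dd t\le\frac1{10},
\end{equation}
then this integral is at most $\frac1{20}$. Consequently, \eqref{boot} holds for every $T$.
\end{proposition}

In the next three lemmas we assume \eqref{boot} and take $t\le T$. Let $\nu=f_0\dd x\dd v$ and $\|\cdot\|_\nu=\|\cdot\|_{L^2(\nu)}$. The characteristics are defined by
\[
X'=V,\qquad V'=A:=\kappa(u(t,X)-V),\qquad(X,V)|_{t=0}=(x,v).
\]
In integrals against $\nu$, functions of $x$ are evaluated at $X$. With $X_\#$ denoting push-forward, $\Phi=X_\#(A\nu)$. Since $V=u-A/\kappa$, differentiating $A$ gives \eqref{acc}. We also have
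\begin{equation}\label{V}
|V|\le e^{-\kappa t}|v|+K(t),\qquad K(t):=\int_0^t\kappa e^{-\kappa(t-\tau)}\|u\|_\infty\dd\tau.
\end{equation}

\begin{lemma}\label{lem1}
We have $X_\#\nu\le2\bar n$ and $X_\#(|v|^2\nu)\le2\bar e$. Hence, for $1\le p\le\infty$,
\[
\|\varphi(X)\|_{L^p(\nu)}\lesssim\|\varphi\|_p,\quad\|X_\#(a\nu)\|_p\lesssim\|a\|_{L^p(\nu)},\quad
\|V\varphi(X)\|_\nu\lesssim(K+\bar e^{1/2}e^{-\kappa t})\|\varphi\|_2.
\]
\end{lemma}

\begin{proof}
We have
\[
X(t)=x+\kappa^{-1}(1-e^{-\kappa t})v+\int_0^t(1-e^{-\kappa(t-\tau)})u(\tau,X(\tau))\dd\tau.
\]
Gr\"onwall's inequality gives $|D_xX-{\rm Id}|\le e^{1/10}-1<1/9$. For fixed $v$, the map $x\mapsto X$ is thus a diffeomorphism with Jacobian at least $1/2$. It sends $f_0(\cdot,v)\dd x$ to a density bounded by $2\|f_0(\cdot,v)\|_\infty$. Integration in $v$ proves the first two bounds. The others follow by duality and \eqref{V}.
\end{proof}

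We introduce
\[
\cE=\|\sqrt\rho\,\dot u\|_2^2+\|A\|_\nu^2,\quad G=u\cdot\nabla u,\quad
\cC=\int\rho\dot u\cdot G\dd x+\int A\cdot G\dd\nu,\quad\sigma=\|u\|_\infty+\|\nabla u\|_3.
\]
From \eqref{app}, Lemma \ref{lem1} and the Gagliardo-Nirenberg inequality, we get
\begin{gather}
\|\nabla^2u\|_2^2\lesssim\cE,\qquad\|\nabla^2u\|_6\lesssim\|\nabla\dot u\|_2+\|\Phi\|_6,\qquad\sigma^2\lesssim(D\cE)^{1/2},\label{ell}\\
|\cC|\le C(D\cE)^{3/4}\le\tfrac14\cE+CD^3,\qquad\|G_t\|_2\lesssim\sigma\|\nabla u_t\|_2,\qquad\|\nabla G\|_2\lesssim\sigma\cE^{1/2}.\label{G}
\end{gather}

\begin{lemma}\label{lem2}
With $\Theta(t)=\min\{tD_0,E_0\}$, we have
\[
D(t)+\int_0^t\cE\dd\tau\lesssim D_0,\qquad tD(t)+\int_0^t\tau\cE\dd\tau\lesssim\Theta(t),\qquad\int_0^t(\sigma^2+K^2)\dd\tau\lesssim1.
\]
\end{lemma}

\begin{proof}
Test \eqref{app} with $u_t$, and use $u_t(t,X)=A+A'/\kappa-V\cdot\nabla u$. This gives
\[
\tfrac12D'+\cE=\cC-\kappa^{-1}\int A\cdot(A\cdot\nabla u)\dd\nu.
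\]
Since $\|A\|_\nu^2\le\kappa D$, it follows that
\begin{equation}\label{D}
D'+\cE\lesssim(D^2+\|\nabla u\|_\infty)D.
\end{equation}
Gr\"onwall's inequality and \eqref{boot} yield the first bound. In particular $\int_0^tD\lesssim\Theta(t)$, so multiplying \eqref{D} by $t$ yields the second. Finally, $\int K^2\le\int\sigma^2\lesssim(E_0D_0)^{1/2}$ by Young's convolution inequality and \eqref{ell}.
\end{proof}

\subsection{Higher order estimates}

\begin{lemma}\label{lem3}
With $\vartheta(r)=\min\{r,1/r\}$, we have
\begin{gather}
t\cE(t)+\int_0^t\tau\|\nabla\dot u\|_2^2\dd\tau\lesssim D_0+\bar eE_0,\label{h1}\\
\int_0^t\tau^2\|\nabla\dot u\|_2^2\dd\tau\lesssim\Theta(t)+\bar eE_0\,t\,\vartheta(\kappa t),\label{h2}\\
D(t)+\cE(t)\lesssim(1+\kappa\bar e)E(t-1)\qquad\text{if }t\ge1.\label{h3}
\end{gather}
\end{lemma}

\begin{proof}
For fixed $\varphi\in\mathcal H_k$, differentiate in time the identity
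$\int\rho\dot u\cdot\varphi\dd x+\int A\cdot\varphi\dd\nu+\int\nabla u:\nabla\varphi\dd x=0$, and then take $\varphi=u_t$. With $\ddot u=(\partial_t+u\cdot\nabla)\dot u$, we obtain
\[
\int\rho\ddot u\cdot u_t\dd x+\int A'\cdot u_t\dd\nu+\|\nabla u_t\|_2^2
=-\int\rho\dot u\cdot(u\cdot\nabla u_t)\dd x-\int A\cdot(V\cdot\nabla u_t)\dd\nu.
\]
In the first two terms we write $u_t=\dot u-G$. We use \eqref{acc} for the part containing $\dot u$, and move the time derivative onto $G$ in the other part. This gives
\begin{align*}
&\big(\tfrac12\cE-\cC\big)'+\|\nabla u_t\|_2^2+\kappa\|\dot u-A\|_\nu^2\\
&\quad=-\int\rho\dot u\cdot(G_t+u\cdot\nabla\dot u)\dd x-\int A\cdot(G_t+V\cdot\nabla\dot u)\dd\nu+\int(A\cdot\nabla u)\cdot(\dot u-A)\dd\nu.
\end{align*}
By Lemma \ref{lem1} and \eqref{G}, the right side is at most a constant times
\[
\big((\sigma+K)\cE^{1/2}+\bar e^{1/2}e^{-\kappa t}\|A\|_\nu\big)\big(\|\nabla u_t\|_2+\|\nabla\dot u\|_2\big)+\|\nabla u\|_\infty\cE.
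\]
Since $\|\nabla\dot u-\nabla u_t\|_2\lesssim\sigma\cE^{1/2}$, we conclude that
\begin{equation}\label{cE}
(\cE-2\cC)'+\tfrac12\|\nabla\dot u\|_2^2\lesssim(\sigma^2+K^2+\|\nabla u\|_\infty)\cE+\bar e\kappa e^{-2\kappa t}D.
\end{equation}
Multiply by $t^a$, $a\in\{1,2\}$, and integrate. By \eqref{G}, Lemma \ref{lem2} and Gr\"onwall's inequality,
\[
t^a\cE+\int_0^t\tau^a\|\nabla\dot u\|_2^2\dd\tau\lesssim\sup_{\tau\le t}\tau^aD^3+\int_0^t\tau^{a-1}(\cE+D^3)\dd\tau+\bar e\int_0^t\kappa\tau^ae^{-2\kappa\tau}D\dd\tau.
\]
We have $\tau D\lesssim E_0$ and $\tau D^2+\int_0^\tau D^2\lesssim1$, so Lemma \ref{lem2} gives \eqref{h1} and \eqref{h2}. For \eqref{h3}, repeat both weighted estimates on $[t-1,t]$, with the weight $\tau-t+1$ in \eqref{D} and its square in \eqref{cE}. The quantity $\Theta$ is then replaced by $\int_{t-1}^tD\le E(t-1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
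By \eqref{acc} and \eqref{boot},
\[
|A(t)|\lesssim e^{-\kappa t/2}|A(t/2)|+\int_{t/2}^t\kappa e^{-\kappa(t-\tau)}|\dot u(\tau,X(\tau))|\dd\tau.
\]
The equation for $V$ and Lemmas \ref{lem1}--\ref{lem2} show that $|A(t/2)|\le\kappa(|v|+a)$ for a function $a$ with $\|a\|_{L^6(\nu)}\lesssim D_0^{1/2}$. The density $X_\#(|v|\nu)$ is $O(E_0^{1/2})$ in $L^2$ and $O(\bar e^{1/2})$ in $L^\infty$. Therefore
\[
\|\Phi(t)\|_6\lesssim\kappa e^{-\kappa t/2}\big(D_0^{1/2}+E_0^{1/6}\bar e^{1/3}\big)+\int_{t/2}^t\kappa e^{-\kappa(t-\tau)}\|\nabla\dot u\|_2\dd\tau.
\]
Let $I_t=[t,2t]\cap[0,T]$. From \eqref{ell}, Lemma \ref{lem2}, \eqref{h2} and Young's convolution inequality,
\[
\int_{I_t}\|\nabla^2u\|_2^2\lesssim\frac{\Theta(t)}t,\qquad
\int_{I_t}\|\nabla^2u\|_6^2\lesssim\frac{\Theta(t)}{t^2}+\big(\bar eE_0+D_0+E_0^{1/3}\bar e^{2/3}\big)\frac{\vartheta(\kappa t)}t.
\]
Since $\|\nabla u\|_\infty^2\lesssim\|\nabla^2u\|_2\|\nabla^2u\|_6$, H\"older's inequality gives
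\[
\Big(\int_{I_t}\|\nabla u\|_\infty\Big)^4\lesssim E_0D_0\,\vartheta(tD_0/E_0)+\varepsilon_0^{2/3}\vartheta(\kappa t).
\]
The sum $\sum_{j\in\mathbb Z}\vartheta(2^jr)^{1/4}$ is bounded uniformly in $r>0$. Hence $\int_0^T\|\nabla u\|_\infty\lesssim\varepsilon_0^{1/6}$. Also $\int_0^TD^2\lesssim E_0D_0\lesssim\varepsilon_0$. This proves the first assertion, and the second follows by continuity in $T$.
\end{proof}

\section{Replacing an external force by particles}\label{sec4}

In this section $\mu=1$, and $\kappa>0$ and $q\ge6$ are fixed. Let $(U,\Pi,F)$ be the forced solution of Theorem \ref{forced}, which is singular at $(t,x)=(0,0)$.

\begin{proposition}\label{prop3}
Let $T_\kappa=\kappa^{-1}\log(1+\kappa)$. There are data at $t=-T_\kappa$ satisfying \eqref{data} and \eqref{data2}, and a corresponding solution of \eqref{NSV} that is strong on $[-T_\kappa,t]$ for every $t<0$, such that $\rho=1$ and $u=U$ on $B_1$.
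\end{proposition}

\subsection{The setting}

We remove the damping by the change of variables
\[
s=\kappa^{-1}(1-e^{-\kappa t}),\qquad\gamma=e^{-\kappa t}=1-\kappa s,\qquad f(t,x,v)=\kappa^{-1}\gamma^{-3}g(s,x,v/\gamma).
\]
The time interval becomes $I=[-1,0]$. The Vlasov equation and the drag exerted on the fluid become
\begin{equation}\label{vla}
g_s+\xi\cdot\nabla_xg+\Gamma\cdot\nabla_\xi g=0,\quad\Gamma=\kappa\gamma^{-2}u,\qquad\cB=\int(\gamma\xi-u)g\dd\xi.
\end{equation}
We regard all fields as functions of $(s,x)$. Set $d=\min\{1,|(s,x)|\}$ and, pointwise, $|h|_r=\max_{|\alpha|\le r}|\partial^\alpha_{s,x}h|$.

Let $m=130q+80$. By Lemma \ref{poly}, there is an integer $N\ge1$ with $|U|_m\lesssim d^{-N}$. We then set
\begin{equation}\label{par}
N'=8(N+4m+2),\qquad M=2m+1+(2q+1)N'.
\end{equation}
Constants may depend on these numbers, on $\kappa$ and on $(U,F)$. Derivatives of order $m$ are understood almost everywhere. At that order, the estimates along characteristics are justified by mollifying $\Gamma$.

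At each point of the unit sphere of $\R^{1+3}$, we can find three linear forms
\[
\ell(s,x)=\be\cdot x-cs,\qquad|c|\le1,
\]
that are positive and whose vectors $\be$ form an orthonormal basis. Indeed, take $c=0$ and a suitable basis if $x\ne0$, and $c=-s$ if $x=0$. Fix a finite cover of the sphere by open sets, on the closure of each of which three such forms are positive. List all these forms as $\ell_j$, with vectors $\be_j$. Let $\Sigma$ be the union of the slabs $\{|\be_j\cdot x|\le13\}$.

For divergence-free fields $Y$ on $I\times\R^3$ we use the norm
\[
\|Y\|=\sup d^{-M}\jp x^{1/4}|Y|_m.
\]
Forces are written as $H=H_0+\dv H_1$, with $H_0$ and $H_1$ supported in $I\times\Sigma$. For such a pair we set
\[
\|H\|_*=\sup d^{-M-2m-1}\big(\jp x^{5/4}|H_0|_m+\jp x|H_1|_m\big).
\]
Since $F$ vanishes to infinite order at the origin, $\|F\|_*<\infty$.

Let $\cS$ be the solution operator of the steady Stokes system, that is, convolution in $x$ with the Oseen tensor $\mathcal O$. Its kernel satisfies $|\nabla^k\mathcal O(x)|\lesssim|x|^{-1-k}$. Because $\Sigma$ is a finite union of slabs,
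\begin{equation}\label{conv}
\int_\Sigma\big(|x-y|^{-1}\jp y^{-5/4}+|x-y|^{-2}\jp y^{-1}\big)\dd y\lesssim\jp x^{-1/4}.
\end{equation}
Thus $|\cS H|_m\lesssim\|H\|_*\jp x^{-1/4}$. However, $\cS H$ need not vanish at the origin. We correct this with finitely many remote forces.

\begin{lemma}\label{lem4}
There are finitely many disjoint balls $B(y_n,3r_0)\subset B_4\setminus B_2$, functions $0\le\rho_n\in C_c^\infty(B(y_n,r_0))$ and a linear map $H\mapsto b[H]=(b_n(s))_n$, with $b_n(s)\in\R^3$, such that
\[
\|b[H]\|_{W^{m,\infty}(I)}+\Big\|\cS\Big(H+\sum_n\rho_nb_n\Big)\Big\|\le C_0\|H\|_*.
\]
\end{lemma}

\begin{proof}
Let $\cT$ denote the Taylor polynomial at $x=0$ of degree $M+m-1$. Let $\mathcal P$ be the finite-dimensional span of the polynomials $\cT(\mathcal O(\cdot-y)b)$, for $y\ne0$ and $b\in\R^3$. By analyticity in $y$, it is spanned using finitely many distinct points $y_n$ with $2<|y_n|<4$. Take $\rho_n$ of unit mass and $r_0$ small. Then $(b_n)\mapsto\cT\cS(\sum\rho_nb_n)$ maps onto $\mathcal P$. We fix a linear right inverse of this map.

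Let $\|H\|_*=1$. Apply a dyadic partition of unity in $|(s,x)|$ to $H_0$ and $H_1$. This gives $H=\sum_{i\ge0}H^i$, where $H^i$ is supported in $d\ge2^{-i-1}$ and
\[
\jp x^{5/4}|H_0^i|_m+\jp x|H^i_1|_m\lesssim2^{-i(M+m+1)}.
\]
Restrict $H_0^i$ and $H_1^i$ to $|x|>2^{-i-2}$, apply $\cT\cS$, and call the result $p_i(s)\in\mathcal P$. Its coefficients of degree $k$ are $O(2^{ik-i(M+m+1)})$ in $W^{m,\infty}(I)$. We claim that
\[
|\cS H^i-p_i|_m\lesssim2^{-i}d^M\qquad\text{for }|x|\le1.
\]
If $d\le2^{-i-3}$, the restriction does not change $H^i(s,\cdot)$, and the claim is Taylor's formula. If $d>2^{-i-3}$, both $|\cS H^i|_m$ and $|p_i|_m$ are $O(2^{-i(M+m+1)}2^{im}(2^id)^M)$, which again gives the claim.

Now choose $b(s)$ with $\cT\cS(\sum\rho_nb_n)=-\sum_ip_i$. The corresponding Taylor remainder satisfies $|\cdot|_m\lesssim|x|^M$ for $|x|\le1$. This proves the bound for $|x|\le1$, and \eqref{conv} proves it for $|x|\geq1$.
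\end{proof}

Next, we cut a field into pieces that are separated from the origin by hyperplanes.

\begin{lemma}\label{lem5}
For $\|Y\|<\infty$, there is a divergence-free field $Z$ with $Z=Y$ on $I\times B_4$, $\|Z\|\lesssim\|Y\|$ and
\[
Z=\gamma\sum_j\sum_{0\le i\le k}\curl(a_{ijk}\be_j).
\]
The functions $a_{ijk}\in C_c^\infty(\R^{1+3})$ depend linearly on $Y$. They are supported in $\{|s|\le3,\ |x|\le6,\ \ell_j\ge c_02^{-i}\}$ for a fixed $c_0\in(0,1)$, and
\[
\|a_{ijk}\|_{C^r}\le C_r2^{-i(M-2m)+k(r-m)}\|Y\|\qquad(r\ge0).
\]
\end{lemma}

\begin{proof}
Let $\Psi=\int_0^1Y(s,\tau x)\times\tau x\dd\tau$. Then $\curl\Psi=Y$, and $|\Psi|_m\lesssim d^M\|Y\|$ on $I\times B_5$. Take $\chi\in C_c^\infty(B_5)$ equal to $1$ on $B_4$, and put $Z=\curl(\chi\Psi)=\chi Y+\nabla\chi\times\Psi$.

Extend $\chi\Psi/\gamma$ in $s$ by reflections of order $m$ and a cutoff, with support in $|s|\le2$. This preserves the bound by $d^M$. Split the extension dyadically in $|(s,x)|$, and angularly according to the cover of the sphere. Expand each piece in its orthonormal basis. We obtain $\sum a_{ij}\be_j$, where $a_{ij}$ is supported in $\ell_j\ge2c_02^{-i}$ and $\|a_{ij}\|_{W^{m,\infty}}\lesssim2^{-i(M-m)}\|Y\|$.

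Let $\phi\in C_c^\infty(\R^{1+3})$ be supported in the ball of radius $c_0/2$, with integral $1$ and vanishing moments of orders $1,\dots,m$. Let $\phi_k=2^{4k}\phi(2^k\cdot)$. The functions $a_{iji}=\phi_i*a_{ij}$ and $a_{ijk}=(\phi_k-\phi_{k-1})*a_{ij}$, $k>i$, have the stated properties.
\end{proof}

\subsection{The particle beams}

The following lemma is the main step.

\begin{lemma}\label{lem6}
Let $\|Y\|\le L$ and $u=U+w$ with $|w|_m\le L\jp x^{-1/4}$. If $W_0$ is large in terms of $L$, there is a solution $g\ge0$ of \eqref{vla} such that
\begin{equation}\label{mom}
\sup_{s\in I}\|\jp\xi^q\partial^\alpha_{s,x,\xi}g(s)\|_{L^1_{x,\xi}\cap L^\infty_{x,\xi}}<\infty\qquad(|\alpha|\le q)
\end{equation}
and
\begin{equation}\label{beam}
\cS\cB=Z+Y^\sharp+\cS H^\sharp,\qquad\|Y^\sharp\|+\|H^\sharp\|_*\le C_LW_0^{-1/8}.
\end{equation}
\end{lemma}

\begin{proof}
For given $u$ the problem is linear in $g$. We therefore treat one function $a=a_{ijk}$ and sum at the end. Write $\ell=\ell_j=\be\cdot x-cs$, and set
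\[
\delta=c_02^{-i},\quad W=W_02^{64k+N'i},\quad\varepsilon=W^{-1/8},\quad\Lambda_r=2^{-i(M-2m)+k(r+6-m)},\quad\Lambda=\Lambda_{m+1}.
\]
The constants below may depend on $L$, but not on $i,k,W_0$. By \eqref{par},
\begin{equation}\label{sc}
\delta^{-N}\lesssim W^{1/8},\qquad\varepsilon\lesssim W_0^{-1/8}\delta.
\end{equation}

\emph{Step 1: Radon inversion.} View $a$ as a function of $(s,x',\ell)$, where $x'$ is the projection of $x$ on $\be^\perp$. Let $\hat a$ be its Fourier transform in $x'$. For $\omega$ in the unit circle of $\be^\perp$, put
\[
\theta=\omega\times\be,\quad y=\omega\cdot x,\quad z=\theta\cdot x,\quad
\beta(s,y,\ell)=\frac1{8\pi^2}\int_\R e^{{\rm i}y\tau}\hat a(s,\tau\omega,\ell)|\tau|\dd\tau.
\]
Then $a=\int\beta\dd\omega$, and $\beta$ is real and supported in $|s|\le3$, $\delta\le\ell\le9$. Two integrations by parts show that its derivatives of order at most $r+3$ are $O(\|a\|_{C^{r+6}}\jp y^{-2})=O(\Lambda_r\jp y^{-2})$. Moreover,
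\[
-\Delta\curl(\beta\be)=h\theta,\qquad h:=-(\partial_y^2+\partial_\ell^2)\partial_y\beta.
\]
We write $\beta^W$ and $h^W$ for these functions evaluated at $(s-z/W,y,\ell)$. For $|\be\cdot x|\le13$, we have
\begin{equation}\label{ang}
\int\jp y^{-2}\dd\omega\lesssim\jp x^{-1},\qquad\int\jp y^{-2}\mathbf 1_{|z|\le4W^2}\dd\omega\lesssim W^{1/2}\jp x^{-5/4}.
\end{equation}
The second bound follows from the first if $|x'|\le8W^2$. Otherwise $|y|\ge|x'|/2$ on the domain of integration.

\emph{Step 2: free beams.} Take smooth cutoffs $0\le\zeta,\chi_0\le1$ as follows. The function $\zeta$ equals $1$ on $[\delta,9]$, is supported in $[\delta/2,10]$, and satisfies $|\zeta^{(r)}|\lesssim\delta^{-r}$. The function $\chi_0$ equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Let $\bar h=C_L\Lambda_0\jp y^{-2}\zeta(\ell)$, where $C_L$ is so large that $\bar h\ge|h|$ whenever $\|Y\|\le L$. Define
\[
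n^+=\frac1W\Big(h^W+\bar h\,\chi_0\Big(\frac{z-Ws}{W^2}\Big)\Big),\qquad
n^-=\frac1W\bar h\,\chi_0\Big(\frac{z+Ws}{W^2}\Big),\qquad\xi^\pm=\pm W\theta+c\be.
\]
Then $n^\pm\ge0$, $(\partial_s+\xi^\pm\cdot\nabla)n^\pm=0$ and $|n^\pm|_r\lesssim\Lambda_rW^{-1}\jp y^{-2}$. Let $\psi_\varepsilon\ge0$ be a standard mollifier on $\R^3$. The functions
\[
g_0^\pm(s,x,\xi)=n^\pm(s,x-s\eta)\psi_\varepsilon(\eta),\qquad\eta=\xi-\xi^\pm,
\]
solve the free transport equation.

We call a force $R_0+\dv R_1$ on $I\times\R^3$ a \emph{remainder} if $R_0$ and $R_1$ are supported in $\{\delta/8\le\ell\le12,\ |z|\le4W^2\}$ and
\[
|R_0|_m\lesssim\Lambda W^{-7/8}\jp y^{-2},\qquad|R_1|_m\lesssim\Lambda W^{-1/8}\jp y^{-2}.
\]
We write $\equiv$ for equality up to a remainder. The identity
\[
n^\pm(s,x-s\eta)-n^\pm(s,x)=-\dv\int_0^1s\eta\,n^\pm(s,x-\tau s\eta)\dd\tau
\]
gives $\int\xi g_0^\pm\dd\xi\equiv\xi^\pm n^\pm$. The difference of the two cutoffs $\chi_0$ in $n^\pm$ is $O(W^{-1})$, together with its derivatives. Each $z$-derivative of $\beta^W$ also brings a factor $W^{-1}$. Hence
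\begin{equation}\label{free}
\int\xi(g_0^++g_0^-)\dd\xi\equiv h^W\theta\equiv-\Delta\curl(\beta^W\be).
\end{equation}

\emph{Step 3: deflection by the fluid.} Extend $\Gamma$ to $s<-1$ by a reflection of order $m$, using only its values on $[-1,-1/2]$. Cut it off so that it vanishes for $s\le-2$. Then $|\Gamma|_m\lesssim d^{-N}\jp x^{-1/4}$. Let $g^\pm\ge0$ be the solution of \eqref{vla} that equals $g_0^\pm$ for $s\le-2$.

By \eqref{sc}, $|\Gamma|_m\lesssim W^{1/8}\jp x^{-1/4}$ on $\{\ell\ge\delta/8\}$. For $|\xi|\ge W/2$ and every $x$,
\begin{equation}\label{line}
\int_0^2W^{1/8}\jp{x-\tau\xi}^{-1/4}\dd\tau\lesssim W^{1/8}W^{-1/4}=\varepsilon.
\end{equation}
Consider a characteristic issued from the support of $g_0^\pm(-2)$. Since $\varepsilon\ll\delta$, a continuity argument based on \eqref{line} shows that its position and velocity stay within $C\varepsilon$ of the free ones until $s=0$. Thus, for $-3\le s\le0$, the function $g^\pm$ is supported in
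\begin{equation}\label{supp}
\delta/4\le\ell\le11,\qquad|z|\le3W^2,\qquad|\xi-\xi^\pm|\le C\varepsilon.
\end{equation}
In particular, the beam misses the singular point.

To bound derivatives, follow the characteristic backwards from $(s,x,\xi)$:
\begin{gather*}
X(\tau)=x-\tau\xi+\int_0^\tau(\tau-\tau')\Gamma(s-\tau',X(\tau'))\dd\tau',\\
g^\pm(s,x,\xi)=g_0^\pm\Big(s,\ x-\int_0^2\tau\Gamma(s-\tau,X(\tau))\dd\tau,\ \xi-\int_0^2\Gamma(s-\tau,X(\tau))\dd\tau\Big).
\end{gather*}
On the support of $g^\pm$, we have $\int_0^2|\Gamma|_m(s-\tau,X(\tau))\dd\tau\lesssim\varepsilon$. By Gr\"onwall's inequality and induction, the $(s,x,\xi)$-derivatives of $X$ of orders $1,\dots,m$ are bounded. So the two integrals in the formula for $g^\pm$ are $O(\varepsilon)$, together with their derivatives up to order $m$. When we differentiate this formula in $(s,x)$, each derivative falling on $\psi_\varepsilon$ costs $\varepsilon^{-1}$ and comes with a factor $O(\varepsilon)$. Therefore
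\begin{equation}\label{gb}
|g^\pm|_r\lesssim\Lambda_rW^{-1}\varepsilon^{-3}\jp y^{-2}\qquad(r\le m).
\end{equation}
If $\xi$-derivatives are allowed as well, the same bound holds with an extra factor $\varepsilon^{-r}$.

Let $Q=(\Gamma g^\pm)(s-\tau,x-\tau\xi,\xi)$. Duhamel's formula reads $g^\pm-g_0^\pm=-\int_0^2(\dv_\xi Q+\tau\dv_xQ)\dd\tau$. It gives
\[
\int\xi(g^\pm-g_0^\pm)\dd\xi=\int_0^2\!\!\int Q\dd\xi\dd\tau-\dv_x\int_0^2\!\!\int\tau\,\xi\otimes Q\dd\xi\dd\tau.
\]
On the support of $Q$, passing from $(s-\tau,x-\tau\xi)$ to $(s,x)$ changes $y$ and $\ell$ by $O(\varepsilon)$, and $z$ by $O(W)$. By \eqref{line}--\eqref{gb}, $\iint|Q|_m\dd\xi\dd\tau\lesssim\Lambda W^{-1}\varepsilon\jp y^{-2}$. The right side above is therefore a remainder. So is $u\int g^\pm\dd\xi$, because $|u|_m\lesssim W^{1/8}$ on \eqref{supp}. Together with \eqref{free}, this proves
\begin{equation}\label{one}
\int(\gamma\xi-u)(g^++g^-)\dd\xi\equiv-\gamma\Delta\curl(\beta^W\be).
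\end{equation}

\emph{Step 4: summation.} Let $g_{ijk}=\int(g^++g^-)\dd\omega$, and let $\cB_{ijk}$ be its drag. Integrate \eqref{one} in $\omega$ and apply $\cS$. We obtain
\[
\cS\cB_{ijk}=\gamma\curl(a\be)+Y_{ijk}+\cS H_{ijk},\qquad Y_{ijk}=\gamma\curl\int(\beta^W-\beta)\be\dd\omega,
\]
where $H_{ijk}$ is the integral of the remainders. We have
\[
|\beta^W-\beta|_{m+1}\lesssim\Lambda\jp y^{-2}\min\{1,\jp x/W\},
\]
so \eqref{ang} gives $|Y_{ijk}|_m\lesssim\Lambda W^{-3/4}\jp x^{-1/4}$. Both $Y_{ijk}$ and $H_{ijk}$ are supported where $x\in\Sigma$ and $d\gtrsim\delta$. Applying \eqref{ang} to the remainders, we find
\[
\|Y_{ijk}\|+\|H_{ijk}\|_*\lesssim\Lambda\delta^{-M-2m-1}W^{-1/8}\lesssim2^{(4m+1)i+7k}W^{-1/8}\le W_0^{-1/8}2^{-i-k}.
\]
Finally, \eqref{supp}, \eqref{gb} and the choice of $m$ and $M$ give, for $|\alpha|\le q$,
\[
\|\jp\xi^q\partial^\alpha g_{ijk}(s)\|_{L^1\cap L^\infty}\lesssim\Lambda_qW^{2q+1}\le W_0^{2q+1}2^{-i-k}.
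\]
Thus $g=\sum g_{ijk}$ satisfies \eqref{mom} and \eqref{beam}.
\end{proof}

\subsection{The fixed point}

\begin{proof}[Proof of Proposition \ref{prop3}]
Let $\mathcal K$ be the set of pairs $(Y,b)$ with $\dv Y=0$ and
\[
\|Y\|+\|b\|_{W^{m,\infty}(I)}\le C_0\|F\|_*+1.
\]
It is convex, and compact for locally uniform convergence.

Given $(Y,b)\in\mathcal K$ and a large number $R$, let $x_n(t)$ solve $Rx_n''=b_n$, with $x_n=x_n'=0$ at $t=-T_\kappa$. Primes denote $t$-derivatives. For large $R$ we have $|x_n|<r_0$. Take $\chi_n\in C_c^\infty(B(y_n,3r_0))$ equal to $1$ on $B(y_n,2r_0)$, and $0\le\rho_*\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. Define
\[
w_b=\tfrac12\sum_n\curl(\chi_n\,x_n'\times x),\quad w=Z-Y+w_b,\quad u=U+w,\quad\rho=\rho_*+R\sum_n\rho_n(\cdot-x_n).
\]
Then $u=U$ on $B_2$, and $u=x_n'$ near the support of the drop $\rho_n(\cdot-x_n)$. Hence $\dv u=0$, the continuity equation holds, and
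\[
\rho\dot u-\Delta u+\nabla\Pi=F+\sum_n\rho_n(\cdot-x_n)b_n-\Delta w.
\]
Lemma \ref{lem6} applies with one value of $L$ for all of $\mathcal K$ and all $R\ge1$, and provides $g$. The momentum equation then holds, for some pressure, if
\begin{equation}\label{w}
w=\cS\Big(\cB-F-\sum_n\rho_n(\cdot-x_n)b_n\Big).
\end{equation}
By \eqref{beam}, this is equivalent to
\[
Y=\cS\Big(H+\sum_n\rho_nb_n\Big)+w_b-Y^\sharp,\qquad H:=F-H^\sharp+\sum_n\big(\rho_n(\cdot-x_n)-\rho_n\big)b_n.
\]
It therefore suffices to find a fixed point of the map
\[
(Y,b)\longmapsto\Big(\cS\Big(H+\sum_n\rho_nb_n[H]\Big)+w_b-Y^\sharp,\ \ b[H]\Big).
\]
By Lemmas \ref{lem4} and \ref{lem6}, the image has norm at most $C_0\|F\|_*+C(R^{-1}+W_0^{-1/8})$. So the map sends $\mathcal K$ into itself once $R$ and $W_0$ are large.

The map is also continuous. Along a convergent sequence in $\mathcal K$, each $a_{ijk}$ converges in $C^\infty$, while $\bar h$ and $W$ do not change. The fields $w$ converge locally uniformly with a common Lipschitz bound, so the characteristics of each beam converge. Every error term in the proof of Lemma \ref{lem6} thus converges pointwise. The bounds proved there and in Lemma \ref{lem4} allow dominated convergence in all sums and integrals. Hence the images converge pointwise, and locally uniformly by compactness. The Schauder-Tychonoff theorem gives a fixed point.

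It remains to check the regularity. By \eqref{mom}, the force in \eqref{w} and its $(s,x)$-derivatives up to order $q$ are bounded in $L^1\cap L^\infty$, locally uniformly in $s\in[-1,0)$. The Stokes estimates give $w,w_t\in D^1_{0,\sigma}$ and $\nabla w\in H^q$, with locally uniform bounds. Since $q\ge6$, \eqref{mom} also bounds $(1+|v|^2)f$ in $L^1_{x,v}\cap L^1_v(L_x^\infty)$. This proves \eqref{data}, \eqref{data2} and the conditions of Definition \ref{def}.
\end{proof}

\section{Proofs of main results}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main1}]
\emph{Existence.} We may assume $\mu=\varrho=1$. Choose $u_0^k\in\mathcal H_k$ with $u_0^k\to u_0$ in $D^1$. Let $f_0^k$ be obtained from $f_0$ by truncation and mollification. Let $\rho_0^k$ be a mollification of $\rho_0$ plus a constant $\eta_k>0$, where $\eta_k(1+\|u_0^k\|_2^2)\to0$. Then $E_0^k\to E_0$, $D_0^k\to D_0$, $\bar n^k\le\bar n$ and $\limsup\bar e^k\le\bar e$. For large $k$, all estimates of Section \ref{sec3} hold globally in time for the solution of \eqref{app}.

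In particular, $u^k$ is bounded in $L^\infty(D^1)\cap L^2(L^\infty)$. By \eqref{G} and \eqref{h1}, $\sqrt t\,\nabla^2u^k$ is bounded in $L^\infty(L^2)$ and $\sqrt t\,u^k_t$ in $L^2(D^1)$. A subsequence therefore converges to some $u$, locally uniformly for $t>0$ and in $L^1(0,T;L^\infty_{\rm loc})$. The limit satisfies $\int_0^\infty\|\nabla u\|_\infty\le1/10$, so the fluid and particle flows converge locally uniformly.

Define $\rho$ and $f$ by the limiting flows. Then $\rho^k\to\rho$ in $L^1_{\rm loc}$, and $\Phi^k=X^k_\#(A^k\nu^k)\to\Phi$ in distributions. Moreover, $\rho^k\dot u^k+\Phi^k$ is bounded in $L^2(L^2)$, and $\mathbb P_k\varphi\to\varphi$ in $L^2$ for divergence-free $\varphi$. We can thus pass to the limit in \eqref{app}. By lower semicontinuity, the limit is a global strong solution, and it satisfies Lemma \ref{lem1}.

\emph{Decay.} Proposition \ref{prop1}, with $C_*=(2\bar n)^{1/3}\|f_0\|_{L^1_{x,v}}^{2/3}$, completes the proof of \eqref{res1}. The energy identities and lower semicontinuity give
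\[
\limsup_kE^k(t)\le E_0-\int_0^tD\dd\tau=E(t).
\]
So \eqref{h3} passes to the limit, and $D+\cE\le Ce^{-2\lambda t}$ for a.e.\ $t\ge1$. The Stokes estimates give
\[
\|(\nabla u,P)\|_{H^1}\le C\|\rho\dot u+\Phi\|_{L^{6/5}\cap L^2}\le C\cE^{1/2}.
\]
In particular $\|u\|_\infty\le Ce^{-\lambda t}$ for $t\geq1$. Since $\lambda<\kappa$, \eqref{V} yields $|V|\le e^{-\kappa t}|v|+Ce^{-\lambda t}$. This proves the support bound and, with Lemma \ref{lem1}, the decay of $j_f$ and $e_f$. It also shows that $X$ has a limit $X_\infty$, with $\|X-X_\infty\|_\nu+\|V\|_\nu\le Ce^{-\lambda t}$. Taking $n^*=(X_\infty)_\#\nu\le2\bar n$, we obtain \eqref{res2}.

\emph{Uniqueness.} No smallness is assumed here. Let $(\rho_i,u_i,f_i)$, $i=1,2$, be strong solutions on $[0,T]$ with the same data. Denote by $\Xi_i$ the flow of $u_i$, and by $X_i,V_i,A_i$ the particle quantities. A tilde denotes a difference, as in $\tilde u=u_2-u_1$. Constants may now depend on $T$ and on both solutions. Set
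\[
\cG(t)=\sup_{0<\tau\le t}\|\sqrt{\rho_2}\,\tilde u\|_2^2+\int_0^t\|\nabla\tilde u\|_2^2\dd\tau.
\]
We have $\cG(0+)=0$. Indeed, $\sqrt{\rho_0}\,u_i(t,\Xi_i)\to\sqrt{\rho_0}\,u_0$ in $L^2$ because $\sqrt{\rho_i}\dot u_i\in L^2(L^2)$, and $\|u_1(\Xi_2)-u_1(\Xi_1)\|_2\lesssim\|\tilde\Xi\|_\infty\to0$. Here and below we use the inequality
\begin{equation}\label{max}
|\varphi(x)-\varphi(y)|\lesssim|x-y|\big(\mathcal M|\nabla\varphi|(x)+\mathcal M|\nabla\varphi|(y)\big),
\end{equation}
where $\mathcal M$ is the Hardy-Littlewood maximal function.

Since $\nabla u_1\in L^1(L^\infty)$, Gr\"onwall's inequality along the flows gives
\begin{equation}\label{flow}
\|\rho_0\tilde\Xi\|_3\lesssim\int_0^t\|\rho_2\tilde u\|_3\dd\tau\lesssim t^{3/4}\cG^{1/2},\qquad
\|(\tilde X,\tilde V)\|_{L^6(\nu)}\lesssim\int_0^t\|\tilde u\|_6\dd\tau\lesssim\cG^{1/2}.
\end{equation}
Testing the difference of the momentum equations with $\tilde u$, we get
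\begin{align*}
\frac12\frac{\rm d}{{\rm d}t}\|\sqrt{\rho_2}\,\tilde u\|_2^2+\mu\|\nabla\tilde u\|_2^2
={}&-\int\rho_2(\tilde u\cdot\nabla u_1)\cdot\tilde u\dd x-\int\tilde\rho\,\dot u_1\cdot\tilde u\dd x\\
&-\int\tilde A\cdot\tilde u(X_2)\dd\nu-\int A_1\cdot\big(\tilde u(X_2)-\tilde u(X_1)\big)\dd\nu.
\end{align*}
Call the four terms $I_1,\dots,I_4$. Clearly $I_1\le\|\nabla u_1\|_\infty\cG$. With $\varphi=\dot u_1\cdot\tilde u$, \eqref{max} and \eqref{flow} give
\[
I_2=\int\rho_0\big(\varphi(\Xi_1)-\varphi(\Xi_2)\big)\dd x\lesssim\|\rho_0\tilde\Xi\|_3\|\nabla\varphi\|_{3/2}\lesssim t^{3/4}\|\nabla\dot u_1\|_2\|\nabla\tilde u\|_2\,\cG^{1/2}.
\]
Next, $\tilde A=\kappa(\tilde u(X_2)+u_1(X_2)-u_1(X_1)-\tilde V)$. The first term has a good sign and $\nu$ is finite, so
\[
I_3\lesssim\|u_1(X_2)-u_1(X_1)\|_\nu^2+\|\tilde V\|_\nu^2\lesssim(1+\|\nabla u_1\|_3^2)\cG.
\]
Finally, $\tilde V$ is bounded, so $|A_1|\lesssim1+\|u_1\|_\infty+\min\{|V_1|,|V_2|\}$. By \eqref{max} and the bounds on $n_{f_i}+e_{f_i}$,
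\[
I_4\lesssim(1+\|u_1\|_\infty)\|\tilde X\|_\nu\|\nabla\tilde u\|_2.
\]
Young's inequality now yields
\[
\cG(t)\lesssim\int_0^t\big(1+\|\nabla u_1\|_\infty+\tau^{3/2}\|\nabla\dot u_1\|_2^2+\|\nabla u_1\|_3^2+\|u_1\|_\infty^2\big)\cG\dd\tau.
\]
The coefficient is integrable, so $\cG\equiv0$. Thus $u_1=u_2$, and the two solutions coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply Proposition \ref{prop3} with the drag coefficient $\kappa'=e^{\kappa T}-1$, and shift the initial time to $0$. The solution blows up in $B_1$, where $\rho=1$, at the time $T_{\kappa'}$, and $\kappa'T_{\kappa'}=\kappa T$. The scaling
\[
\big(\rho(a^2t,ax),\ au(a^2t,ax),\ a^{-3}f(a^2t,ax,v/a)\big),\qquad a^2=\kappa/\kappa',
\]
gives drag coefficient $\kappa$ and blow-up time $T$. Multiplying $\rho$, $f$ and $P$ by $\mu$ gives viscosity $\mu$. The further scaling
\[
\big(a^2\rho(t,ax),\ a^{-1}u(t,ax),\ a^5f(t,ax,av)\big),\qquad a>0,
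\]
preserves $\mu$, $\kappa$ and $T$, and multiplies $E_0$ and $D_0$ by $a^{-3}$. So these can be made arbitrarily small.

A strong solution on $[0,T]$ would have bounded velocity on $[T/2,T]$. By the uniqueness in Theorem \ref{main1}, it would also coincide with our solution on $[0,T)$. Hence there is none.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}\setcounter{theorem}{0}\setcounter{lemma}{0}
\renewcommand{\thesection}{A}

We state the forced blow-up theorem after a translation and a parabolic rescaling. Here $d=\min\{1,|(t,x)|\}$, which is comparable to the function $d$ of Section \ref{sec4}.

\begin{theorem}[\cite{OAI,LR1,LR2}]\label{forced}
There are smooth $U,\Pi$ on $(-\infty,0)\times\R^3$ and a smooth $F$ on $(-\infty,0]\times\R^3$, all vanishing for $t\le-1$ and for $|x|\ge1/2$, such that
\[
U_t+U\cdot\nabla U-\Delta U+\nabla\Pi=F,\qquad\dv U=0,\qquad\limsup_{t\uparrow0}\|U(t)\|_\infty=\infty.
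\]
In addition:
\begin{itemize}
\item[\rm(a)] $F$ and all its derivatives vanish at $(0,0)$;
\item[\rm(b)] $|U|\le Cd^{-N_0}$ for some $C,N_0\ge1$.
\end{itemize}
\end{theorem}

The first assertion is \cite[Theorem 1.1]{OAI}; see also \cite[Theorem 1.1]{LR2}. Property (a) is the flatness of the force in \cite[Theorem 1.1(ii)]{LR2}. Property (b) is not part of \cite[Theorem 1.1]{OAI}, and is read from the construction as follows. The velocity is smooth up to $t=0$ away from the origin (\cite[Theorem 3.1(ii)]{OAI}; see also \cite[Section 1]{CIV}). Near the origin, let $r$ be the distance to the axis, and define the similarity scale $l$ by $l^2-l^{2h}x_3^2=-t$, with the small exponent $h>0$ of \cite{LR1}. For $r\le Cl$, the velocity is bounded by a negative power of $l$, and $d\lesssim l^{1-h}$. For $r\ge Cl$, it is an explicit swirl of size $O(r^{-1-h})$, and $d\lesssim r^{1-h}$. See \cite[Theorem 1.2(ii), (vi)]{LR1} for the background flow, and \cite[Section 9]{OAI} for the corrections.

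The bounds on derivatives used in Section \ref{sec4} follow from (b).

\begin{lemma}\label{poly}
For every $\alpha$, there is $N_\alpha$ such that $|\partial^\alpha_{t,x}U|\le C_\alpha d^{-N_\alpha}$.
\end{lemma}

\begin{proof}
On the backward parabolic cylinder of radius $r=\frac18d(t,x)^{N_0}$ at $(t,x)$, we have $r|U|\le C$. Rescaling and Serrin's interior estimates for bounded solutions \cite{Ser} give $|\nabla^kU(t,x)|\le C_kr^{-1-k}$. This settles the spatial derivatives.

For time derivatives, we use that for $\varphi\in C_c^\infty(B_1)$ and integers $n\ge0$,
\begin{equation}\label{wl}
\sup|x|^n|\varphi|\le C_n\sup|x|^n|\Delta\varphi|.
\end{equation}
To see this, represent $\varphi$ as the Newtonian potential of $-\Delta\varphi$. We may subtract from $|x-y|^{-1}$ its Taylor polynomial of degree $n-1$ at $y=0$, since that polynomial is harmonic in $y$. The new kernel is $O(|y|^n|x|^{-n}|x-y|^{-1})$, which proves \eqref{wl}.

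Now $-\Delta U_t=\curl\curl(\Delta U-U\cdot\nabla U+F)$. Suppose that the lemma holds for all $\alpha$ with at most $j$ time derivatives. For such $\alpha$, we have $|\Delta\partial^\alpha U_t|\le Cd^{-n}$ for some $n$. Applying \eqref{wl} with the exponents $n$ and $0$ gives $|\partial^\alpha U_t|\le C\min\{|x|^{-n},|t|^{-n}\}$. The lemma follows by induction on $j$.
\end{proof}

\end{document}
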